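# All BPS equations of the M-theory matrix model on a pp-wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every space of Killing spinors that a classical configuration of the BMN matrix model can have, at finite or infinite $N$, and hence all BPS equations of the model. The spinors are not assumed to be aligned with a Cartan subalgebra. The nonzero fractions of unbroken supersymmetry are exactly $\nu=1/16,\ 2/16,\ 3/16,\ 4/16,\ 8/16,\ 16/16$. Besides the eight systems found by Park, there are continuous families of $1/16$, $2/16$ and $4/16$ systems, a unique $3/16$ system, and an isolated static $4/16$ system. For each system we construct a solution with exactly the prescribed Killing spinors. For finite matrices and for closed membranes only six systems occur, all of them on Park's list.

## 1. Introduction

Matrix theory describes M-theory on a light-like circle by the quantum mechanics of D0-branes [1]. On the maximally supersymmetric pp-wave it becomes the massive model of Berenstein, Maldacena and Nastase (BMN) [2,3]. Its sixteen dynamical supercharges generate $\mathrm{su}(2|4)$, and the short multiplets of this superalgebra were analysed in [4,5].

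Classical supersymmetric objects were first found one at a time. They include the fuzzy spheres [2], rotating ellipsoids and hyperboloids [6], and flat rotating branes [7]. Park [8] then derived the BPS equations whose Killing spinors are those of quantum states with definite Cartan charges. He obtained one $2/16$ system, three $4/16$ systems, three $8/16$ systems, and the $16/16$ fuzzy sphere. He left open the case of general Killing spinors, and in particular whether "$1/16,\,3/16,\,5/16,\dots$" equations have solutions.

Other work has studied the solutions of one of the $8/16$ systems in depth [9,10,11]. To our knowledge the general classification has remained open. It does not follow from the representation theory of $\mathrm{su}(2|4)$, because at infinite $N$ there are brane charges, and these are not even central [12]. Nor does it follow from the massless theory, where the static eight-dimensional equations already allow every fraction from $1/16$ to $6/16$ [13].

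In this paper we complete the classification. We list all spaces of Killing spinors up to $\mathrm{SO}(3)\times\mathrm{SO}(6)$ and show that each one occurs (Theorem 1). In particular, $1/16$ and $3/16$ solutions exist, while $5/16$, $6/16$, $7/16$ and all fractions strictly between $8/16$ and $16/16$ are impossible. We also decide which spaces survive at finite $N$ (Theorem 2).

The main tool is a cubic closure condition. Each Killing spinor defines a bosonic symmetry of the configuration, and this symmetry must preserve the other Killing spinors. The idea is that of the Killing superalgebra in supergravity [14]; subsuperalgebras were used to organise half-BPS solutions in [15]. Here the condition needs neither a trace nor the equations of motion, and it can be solved completely.

Section 2 fixes conventions and proves the closure condition. Section 3 contains the classification, followed by the BPS equations and a solution of each type. Section 4 concludes. The appendix derives the equations of motion from the BPS equations.

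## 2. The matrix model on a pp-wave

Hermitian matrices form a real Lie algebra under $\{A,B\}=-i[A,B]$. To treat finite and infinite $N$ together, we let the fields $X_A(t)$ and $A_0(t)$ take values in an arbitrary real Lie algebra $\mathfrak g$. Of the time derivative we use only linearity and the Leibniz rule. A bar denotes conjugation in $\mathfrak g\otimes\mathbb C$.

The indices are $k,l,n=1,2,3$; $\,a,b=4,\dots,9$; $\,m,m'=6,\dots,9$; $\,A,B=1,\dots,9$. We rescale the mass parameter to $\mu=3$ and write
$$
D_t=\tfrac{d}{dt}+\{A_0,\cdot\},\quad D_A=\{X_A,\cdot\},\quad P_A=D_tX_A,\quad F_{AB}=D_AX_B,\quad G_k=\tfrac12\epsilon_{kln}F_{ln}-X_k .
$$
The supersymmetry variation of the fermion [2,8] is $\Phi\,\varepsilon_t$, where
$$
\Phi=P_A\Gamma^A+\tfrac12F_{AB}\Gamma^{AB}+\sum_A\mu_AX_A\Gamma^AI,\qquad \varepsilon_t=e^{It/4}\varepsilon, \tag{2.1}
$$
with $I=\Gamma^{123}$, $\mu_k=-1$ and $\mu_a=\frac12$. The *Killing space* of a configuration is the real vector space
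$$
V=\{\varepsilon:\ \Phi(t)\,\varepsilon_t=0\ \text{ for all } t\},\qquad \nu=\dim V/16 .
$$
If $V\ne0$ and the Gauss constraint $D_AP_A=0$ holds, the configuration solves the equations of motion (see the appendix).

Three facts follow directly from (2.1).

* The Killing space of a direct sum of configurations is the intersection of their Killing spaces.
* Passing to a quotient of $\mathfrak g$ can only enlarge $V$.
* $V$ is invariant under any connected subgroup of $\mathrm{Spin}(6)$ that fixes the vector $(X_a(t))$ for all $t$.

A solution in a finite-dimensional $\mathfrak g$ is also a solution by Hermitian operators, with the same $V$. One takes the regular representation of the corresponding Lie group, which is faithful.

### 2.1 The $\mathrm{so}(3)\times\mathrm{so}(6)$ structure and quaternions

Put $e_k=i\sigma_k$ and $\mathbb H=\mathrm{span}_{\mathbb R}(1,e_k)$, so that $e_1e_2=-e_3$. Every complex $2\times2$ matrix is uniquely $\eta=x+iy$ with $x,y\in\mathbb H$. Define
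$$
\eta^\star=x-iy=e_2\bar\eta\, e_2^{-1}.
$$
This operation is multiplicative, and $\sigma_k^\star=-\sigma_k$. We apply it blockwise to larger matrices.

We take the spinors to be the complex $2\times4$ matrices $\varepsilon=(\eta\,|\,\eta')$, with the real inner product $\langle\varepsilon,\varepsilon'\rangle=\mathrm{Re}\,\mathrm{tr}\,\varepsilon^\dagger\varepsilon'$. Set
$$
\Gamma^k\varepsilon=\sigma_k\varepsilon,\qquad \Gamma^a\varepsilon=\varepsilon^\star\tau_a,\qquad
\tau_4=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\tau_5=i,\quad \tau_m=\begin{pmatrix}0&q_m\\ q_m^\dagger&0\end{pmatrix}, \tag{2.2}
$$
where $(q_6,q_7,q_8,q_9)=(1,e_3,e_2,e_1)$.

These nine maps are anticommuting orthogonal involutions, so they are real symmetric gamma matrices. Any other choice differs by a change of basis and possibly by $X_9\to-X_9$. Products of two, three or six distinct gamma matrices are antisymmetric.

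In this representation $I$ is multiplication by $i$. The group $\mathrm{SU}(2)\times\mathrm{SU}(4)$ acts by left and right multiplication. We call two subspaces *equivalent* if this group maps one to the other.

### 2.2 The algebra of Killing spinors

For a spinor $\varepsilon$ define
$$
v_A=\langle\varepsilon_t,\Gamma^A\varepsilon_t\rangle,\qquad U=v_AX_A,\qquad R_{BA}=\mu_A\langle\varepsilon_t,\Gamma^B\Gamma^AI\varepsilon_t\rangle\quad(\text{no sum}).
$$
The mixed components $R_{ka}$ and $R_{ak}$ vanish, since they involve three-forms. Thus $R\in\mathrm{so}(3)\oplus\mathrm{so}(6)$. It is independent of $t$.

**Lemma 1.** *If $\varepsilon\in V$, then*
$$
|\varepsilon|^2P_B-\{U,X_B\}+R_{BA}X_A=0, \tag{2.3}
$$
*and $V$ is invariant under the map*
$$
T_\varepsilon c=i\,(\varepsilon\varepsilon^\dagger c-c\,\varepsilon^\dagger\varepsilon). \tag{2.4}
$$

*Proof.* Equation (2.3) is $\langle\varepsilon_t,\Gamma^B\Phi\varepsilon_t\rangle=0$.

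Next, $\dot v_k=0$ and $\dot v_a=\frac12\langle\varepsilon_t,\Gamma^aI\varepsilon_t\rangle$. Hence $D_tU=\langle\varepsilon_t,\Phi\varepsilon_t\rangle=0$, and the derivation
$$
\delta=|\varepsilon|^2D_t-\{U,\cdot\}
$$
commutes with $D_t$. By (2.3), $\delta X=-RX$, and therefore $\delta P=-RP$. It follows that $\delta\Phi=-[\hat R,\Phi]$, where $\hat R=\frac14R_{AB}\Gamma^{AB}$.

Let $c\in V$. Applying $\delta$ to $\Phi c_t=0$ gives
$$
\Phi\,\big(\hat R+\tfrac14|\varepsilon|^2I\big)c_t=0 .
$$
The operator in brackets commutes with $I$, so it preserves $V$.

It remains to compute this operator. We have $R_{kl}=\epsilon_{kln}v_n$, so the $\mathrm{so}(3)$ part of $\hat R$ is left multiplication by $\frac i2v_n\sigma_n=i(\varepsilon\varepsilon^\dagger-\frac12|\varepsilon|^2)$.

The operators $I\Gamma^{ab}$ with $a<b$ are right multiplications by an orthogonal basis $h_{ab}$ of the traceless Hermitian $4\times4$ matrices, with $\mathrm{tr}\,h_{ab}^2=4$. Moreover $R_{ab}=\frac12\mathrm{tr}(\varepsilon^\dagger\varepsilon h_{ab})$. So the $\mathrm{so}(6)$ part of $\hat R$ is right multiplication by $-i(\varepsilon^\dagger\varepsilon-\frac14|\varepsilon|^2)$.

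Adding $\frac i4|\varepsilon|^2$ cancels the scalar terms and leaves (2.4). ∎

## 3. Supersymmetric objects

We identify a $2\times2$ matrix $\eta$ with the spinor $(\eta\,|\,0)$. Let $\mathcal D$ be the space of complex diagonal $2\times2$ matrices, and let $g_\theta=\mathrm{diag}(\cos\theta,\sin\theta)$. Define
$$
V_{\rm I}=\begin{pmatrix}*&*&*&*\\0&0&0&0\end{pmatrix},\qquad
V_{\rm II}=\begin{pmatrix}*&*&0&0\\ *&*&0&0\end{pmatrix},\qquad
V_{\rm III}=\begin{pmatrix}*&*&0&0\\0&0&*&*\end{pmatrix},
$$
where the stars are arbitrary complex numbers.

**Theorem 1.** *A nonzero Killing space is equivalent to one of the spaces below. Conversely, each of them is the Killing space of a solution, defined for all $t$, with values in a finite-dimensional real Lie algebra.*

| $\nu$ | Killing space |
|---|---|
| $1/16$ | any real line in $\mathcal D$ |
| $2/16$ | any real plane in $\mathcal D$ |
| $3/16$ | $\mathrm{Im}\,\mathbb H$ |
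| $4/16$, type I$_\theta$ | $\mathcal L_\theta=g_\theta\mathbb H$, with $0\le\theta\le\pi/4$ |
| $4/16$, type II$_\theta$ | $\mathcal R_\theta=\mathbb Hg_\theta$, with $0\le\theta\le\pi/4$ |
| $4/16$, type III | $\mathcal D$ |
| $4/16$, type IV$_\varphi$ | $\mathcal F_\varphi=\mathrm{Im}\,\mathbb H\oplus\mathbb Re^{i\varphi}$, with $0<\varphi<\pi$ |
| $4/16$, type V | $\Delta=\{(u_11\,\vert\,u_21):u_1,u_2\in\mathbb C\}$ |
| $8/16$ | $V_{\rm I}$, $V_{\rm II}$, $V_{\rm III}$ |
| $16/16$ | all spinors |

The families I and II meet at $\mathcal L_{\pi/4}=\mathcal R_{\pi/4}=\mathbb H$.

The eight systems of [8] belong to $\mathbb Cg_0$, $\mathcal L_0$, $\mathcal R_0$, $\mathcal D$ and the last two rows. Up to equivalence, these are the only entries that are both complex and spanned by matrices of rank one. All other entries are therefore inequivalent to them.

Sections 3.1 and 3.2 prove the first assertion of the theorem. Sections 3.3–3.8 prove the second.

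### 3.1 Killing spinors in a $2\times2$ block

Put $Y_0=X_1+iX_2$, $Y_1=X_6+iX_7$, $Y_2=X_8+iX_9$, and
$$
Y=X_mq_m=\begin{pmatrix}Y_1&Y_2\\-\bar Y_2&\bar Y_1\end{pmatrix},\qquad Z=e^{-it/2}(X_4+iX_5).
$$
Substitute $\varepsilon=(\eta\,|\,0)$ into (2.1) and (2.2). The two blocks of $\Phi\varepsilon_t=0$ become
$$
\mathcal A\eta+\mathcal B\eta^\star+\eta\,\mathcal C=0, \tag{3.1}
$$
$$
-\eta\,D_{\bar Z}Y+\eta^\star\big(D_t-\tfrac i2\big)Y+\sigma_k\eta^\star D_kY=0 . \tag{3.2}
$$
Here $D_{\bar Z}=\{\bar Z,\cdot\}$, and
$$
\mathcal A=(P_k+iG_k)\sigma_k-iF_{45},\qquad \mathcal B=D_tZ+\sigma_kD_kZ,
$$
$$
\mathcal C=\tfrac12F_{mm'}q_{m'}q_m^\dagger=\begin{pmatrix}i(F_{67}+F_{89})&\{Y_1,Y_2\}\\-\{\bar Y_1,\bar Y_2\}&-i(F_{67}+F_{89})\end{pmatrix}.
$$
We note for later use that $\mathcal A_{21}=(D_t-D_3-i)Y_0$ and $\mathcal A_{12}=(D_t+D_3-i)\bar Y_0$.

The phase in $Z$ has removed the explicit time dependence. Whenever we work with (3.1) and (3.2), $X_4$ and $X_5$ denote the real and imaginary parts of $Z$. In this rotating frame the Gauss constraint reads
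$$
\{X_A,D_tX_A\}=F_{45}. \tag{3.3}
$$

We shall use the following standard fact. If $xQ_0+\sigma_kxQ_k=0$ for all $x\in\mathbb H$, with complex $2\times2$ matrices $Q_0,Q_k$, then all four matrices vanish. Statements of this kind apply to $\mathfrak g$-valued matrices component by component.

Three special cases of (3.1) and (3.2) are needed.

**(a) The spinors $\mathcal L_\theta$ with $\theta<\pi/4$.** Write $g_\theta=\alpha+\beta\sigma_3$ with $\alpha,\beta>0$, so that $g_\theta^\star=\alpha-\beta\sigma_3$. Put $\eta=g_\theta x$ in (3.2). The coefficients of $x$ and $\sigma_3x$ are
$$
\alpha\big(D_t-D_4+iD_5-\tfrac i2\big)Y-\beta D_3Y,\qquad \beta\big({-D_t}-D_4+iD_5+\tfrac i2\big)Y+\alpha D_3Y .
$$
Their components in $i\mathbb H$ give $D_5Y=\frac12Y$ and $D_5Y=-\frac12Y$. Hence $Y=0$.

**(b) The spinors $\mathrm{Im}\,\mathbb H$.** For $\eta=x\in\mathbb H$, equation (3.1) is $(\mathcal A+\mathcal B)x+x\mathcal C=0$. Imposing it for $x=e_1,e_2,e_3$ makes the three matrices $e_k\mathcal Ce_k^{-1}$ equal. Since $\mathcal C$ is an imaginary quaternion, this forces $\mathcal C=0$, and then $\mathcal A+\mathcal B=0$.

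With $Q=(D_5-\frac12)Y$, equation (3.2) is
$$
x(D_t-D_4)Y+i\,(xQ-e_kxD_kY)=0 .
$$
The map $(Q,Q_k)\mapsto(x\mapsto xQ-e_kxQ_k)$ is an isomorphism from $\mathbb H^4$ to $\mathrm{End}_{\mathbb R}\mathbb H$. The operators vanishing on $\mathrm{Im}\,\mathbb H$ form a four-dimensional space. They are those with $Q_k=e_kQ$, because $\sum_ke_kxe_k=x$ for imaginary $x$.

Thus $\mathrm{Im}\,\mathbb H\subset V$ if and only if
$$
\begin{gathered}
D_tX_A=D_4X_A,\qquad G_k=D_5X_k,\qquad D_kY=e_k\big(D_5-\tfrac12\big)Y,\\
\{Y_1,Y_2\}=0,\qquad F_{67}+F_{89}=0 .
\end{gathered}\tag{3.4}
$$
When (3.4) holds, equations (3.1) and (3.2) for a general $\eta=x+iy$ reduce to
$$
(\mathcal A-\mathcal B)\,y=0,\qquad 2(\mathrm{Re}\,x)\,Q=y\,D_4Y,\qquad 2y^\dagger Q=y\,Y. \tag{3.5}
$$
In particular, $\mathcal F_\varphi\subset V$ if and only if (3.4) holds together with
$$
\mathcal A=\mathcal B=0,\qquad D_5Y=Y,\qquad D_4Y=\cot\varphi\;Y. \tag{3.6}
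$$

**(c) Diagonal spinors.** Write $\eta=\mathrm{diag}(u,\bar v)$, so that $\eta^\star=\mathrm{diag}(v,\bar u)$. Put $\xi=(u,v)^T$ and $J\xi=(\bar v,-\bar u)^T$. For $j=0,1,2$ define
$$
\hat D_3Y_j=(D_3+i\omega_j)Y_j,\qquad(\omega_0,\omega_1,\omega_2)=(1,-\tfrac12,-\tfrac12).
$$
Define $W_0=\{\bar Y_1,\bar Y_2\}$, and $W_1,W_2$ cyclically. Finally put $d=F_{12}+F_{67}+F_{89}-X_3$.

After conjugating half of the entries, (3.1) and (3.2) become
$$
\begin{pmatrix}D_tX_3-iF_{45}+id&(D_t+D_3)Z\\(D_t-D_3)\bar Z&-D_tX_3+iF_{45}+id\end{pmatrix}\xi=0, \tag{3.7}
$$
$$
\begin{pmatrix}(D_t-\hat D_3)Y_j&-D_ZY_j\\-D_{\bar Z}Y_j&(D_t+\hat D_3)Y_j\end{pmatrix}\xi=W_j\,J\xi . \tag{3.8}
$$
Equation (3.7) comes from the diagonal of (3.1). The case $j=0$ of (3.8) comes from its off-diagonal entries, and the cases $j=1,2$ come from (3.2).

A *row plane* is a space $e\otimes\Pi$, where $e$ is a nonzero column vector and $\Pi$ is a complex plane of row vectors. Every row plane is equivalent to $\mathcal L_0$.

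**Lemma 2.**

1. *If $V\supset\mathcal L_0$, then $Y=0$.*
2. *If $V\supset\mathrm{Im}\,\mathbb H\oplus\mathbb C1$, then $V\supset V_{\rm II}$.*
3. *$V$ is not a real hyperplane in $\mathcal D$.*

*Proof.* Part 1 is case (a).

In part 2, equation (3.6) holds for every $\varphi$. Hence $Y=\mathcal A=\mathcal B=0$, and every $\eta$ solves (3.1) and (3.2).

For part 3, a real hyperplane in the $\xi$-space $\mathbb C^2$ contains a complex line. Comparing (3.8) for $\xi$ and $i\xi$ gives $W_j=0$. Then (3.7) and (3.8) are complex linear in $\xi$, so their solution space has even real dimension. ∎

The argument for part 3 parallels the exclusion of $3/4$ supersymmetry in the Wess–Zumino model [16].

When $Y=0$, the space $V$ is invariant under $\mathrm{SU}(2)\times\mathrm{SU}(2)$ acting on the right of the two blocks. In particular it splits as $V_+\oplus V_-$, with one summand in each block.

### 3.2 Classification of the Killing spaces

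Let $r$ be the dimension of the complex span of all rows of all elements of $V$. We use the elementary fact that a linear space of matrices of rank at most one has a common left factor or a common right factor.

#### The case $r\le2$

We may assume $V\subset V_{\rm II}=\mathbb H\oplus i\mathbb H$. The remaining equivalences include $\mathrm{SO}(4)$, acting on $\mathbb H$, and an overall phase. For $\eta=x+iy$, formula (2.4) becomes
$$
T_\eta c=(xy^\dagger-yx^\dagger)\,c+c\,(x^\dagger y-y^\dagger x).
$$
This is an element of $\mathrm{so}(4)$ that depends only on $x\wedge y$. For $x=1$ and imaginary $y$ it is $c\mapsto-2[y,c]$. By covariance, $T_\eta$ is a fixed nonzero multiple of the Hodge dual $*(x\wedge y)$. Its rank on $\mathbb H$ is therefore zero or two.

Let $\mathfrak k$ be the span of the $T_\eta$ with $\eta\in V$. It preserves $V$ by Lemma 1. It is a Lie algebra, because covariance gives
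$$
[T_\eta,T_\zeta]=\tfrac{d}{ds}T_{\zeta+sT_\eta\zeta}\big|_{s=0}.
$$
A subalgebra of $\mathrm{so}(4)=\mathrm{su}(2)_L\oplus\mathrm{su}(2)_R$ is abelian, or contains one of the two factors, or is conjugate to the diagonal. This gives four cases.

*(i) $\mathfrak k=0$.* The real $4\times2$ matrices $(x,y)$ have rank at most one. So $V$ is equivalent to a subspace of $\mathbb H$ or of $\mathbb C1\subset\mathcal D$. A subspace of $\mathbb H$ is equivalent to $\mathbb H$, to $\mathrm{Im}\,\mathbb H$, or to a subspace of $\mathrm{span}_{\mathbb R}(1,e_3)\subset\mathcal D$.

*(ii) $\mathfrak k$ is abelian and nonzero.* It lies in a Cartan subalgebra, which is spanned by the rotations of two orthogonal planes. The two components of $T_\eta$ are polynomials on $V$, and their product vanishes because the rank is at most two. So one component vanishes identically. After a rotation, $x\wedge y\propto1\wedge e_3$ on $V$. On the dense set where $x\wedge y\neq0$, both $x$ and $y$ lie in $\mathrm{span}_{\mathbb R}(1,e_3)$. Hence $V\subset\mathcal D$, and $\dim V\ne3$ by Lemma 2.

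*(iii) $\mathfrak k$ contains $\mathrm{su}(2)_L$ or $\mathrm{su}(2)_R$.* Then $V$ is a left or right $\mathbb H$-module, so it is $V_{\rm II}$, $\mathbb H\eta$ or $\eta\mathbb H$. The singular value decomposition of $\eta$ turns the last two into $\mathcal R_\theta$ and $\mathcal L_\theta$.

*(iv) $\mathfrak k$ is the diagonal $\mathrm{su}(2)$.* Then $V=(\mathrm{Im}\,\mathbb H\otimes C)\oplus C'1$ for real subspaces $C,C'\subset\mathbb C$. The condition $T_\eta\in\mathfrak k$ means $x\wedge y\in1\wedge\mathrm{Im}\,\mathbb H$. This excludes $e_1+ie_2$, so $C\ne\mathbb C$. Since $\mathfrak k\ne0$, we may take $C=\mathbb R$ and $C'\not\subset\mathbb R$. Lemma 2 excludes $C'=\mathbb C$. Hence $V=\mathcal F_\varphi$.

#### The case $r\ge3$, with a row plane

We may assume $V\supset\mathcal L_0$. Then $Y=0$ and $V=V_+\oplus V_-$, with $V_-\neq0$.

On the right block, $T_{g_0}$ multiplies the first row by $i$ and annihilates the second. So $V_-$ splits by rows. So does $V_+$, because it contains its whole first row. By $\mathrm{SU}(2)\times\mathrm{SU}(2)$ invariance, $V$ is a sum of some of the four half-rows.

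If $V$ contains no full row, then $V=V_{\rm III}$.

If $V$ contains a full row, apply Lemma 2 to the row planes in that row. They are permuted by $\mathrm{SU}(4)$, so $(X_a)$ lies in every $\mathrm{SO}(6)$ image of the $(4,5)$ plane. Hence $X_a=0$ and $V$ is $\mathrm{SU}(4)$ invariant. It is then equivalent to $V_{\rm I}$ or is the whole spinor space.

#### The case $r\ge3$, without a row plane

First observe that $V$ cannot contain nonzero elements $e\otimes f$ and $e\otimes f'$ with $f\perp f'$. Indeed, the map $T$ of each multiplies the other by a nonzero imaginary number, which would produce a row plane.

Suppose all elements of $V$ have rank at most one. Since $r\geq3$, they have a common left factor $e$. Choose $e\otimes f$ and $e\otimes f'$ in $V$ with $f,f'$ independent over $\mathbb C$. Then $T_{e\otimes f}(e\otimes f')$ is a nonzero element whose right factor is orthogonal to $f$. This contradicts the observation.

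So $V$ contains an element of rank two. Any such element can be brought to the form $\varepsilon=(\mathrm{diag}(\alpha,\beta)\,|\,0)$ with $\alpha\ge\beta>0$. The map $T_\varepsilon$ multiplies the entries of a spinor by $i$ times
$$
\begin{pmatrix}0&\alpha^2-\beta^2&\alpha^2&\alpha^2\\ \beta^2-\alpha^2&0&\beta^2&\beta^2\end{pmatrix}. \tag{3.9}
$$
The spectral projections of $T_\varepsilon^2$ preserve $V$.

No nonzero $c\in V$ is supported in a single row of the right block. Otherwise $T_c\varepsilon$ would be a nonzero element in the same row and orthogonal to $c$, again contradicting the observation.

If $\alpha>\beta$, the entries $(1,3)$ and $(1,4)$ form an eigenspace of $T_\varepsilon^2$, so they vanish on all of $V$. If also $\alpha^2\ne2\beta^2$, the same holds for $(2,3)$ and $(2,4)$, contrary to $r\geq3$. Hence $\alpha^2/\beta^2\in\{1,2\}$ for every element of rank two.

Elements of rank two are dense in $V$. So, with $M=\varepsilon\varepsilon^\dagger$, one of the polynomials
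$$
(\mathrm{tr}\,M)^2-4\det M,\qquad 2(\mathrm{tr}\,M)^2-9\det M
$$
vanishes identically on $V$. The ratio $\alpha^2/\beta^2$ is therefore the same for all nonzero elements, and none of them has rank one.

*Ratio 1.* Take $\varepsilon=(1\,|\,0)$. By (3.9), $V=V_+\oplus V_-$, where $V_-$ is complex and nonzero. A complex space of $2\times2$ matrices with no nonzero singular element has dimension one. The elements of $V_-$ are multiples of a unitary matrix, so we may take $V_-=\mathbb C(0\,|\,1)$. Exchanging the roles of the two blocks gives $V_+=\mathbb C(1\,|\,0)$. Thus $V=\Delta$.

*Ratio 2.* We show that this case is impossible. Take $\alpha=\sqrt2$ and $\beta=1$. By (3.9), after a rotation of the last two columns, $V$ contains
$$
c=\begin{pmatrix}0&c_1&0&0\\c_2&0&c_3&0\end{pmatrix},\qquad c_3\neq0 .
$$
The $(1,3)$ entry of $T_c\varepsilon$ is $-i\sqrt2\,\bar c_2c_3$. It must vanish, so $c_2=0$. Then
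$$
T_c\varepsilon=i\,\mathrm{diag}\big(\sqrt2|c_1|^2,\ |c_3|^2-|c_1|^2\big).
$$
Both $c$ and $T_c\varepsilon$ have ratio 2, which forces $|c_3|^2=2|c_1|^2$. Thus $T_c\varepsilon=i|c_1|^2\varepsilon$ and $T_\varepsilon c=ic$. Therefore $V\supset\mathbb C\varepsilon+\mathbb Cc$.

Now subtract the identities (2.3) for $\chi$ and $i\chi$, where $\chi\in\mathbb C\varepsilon+\mathbb Cc$. Multiplication by $i$ fixes $R$ and $v_k$ and reverses $v_a$. Hence
$$
\{v_a(\chi)X_a,X_B\}=0 .
$$
By (2.2), the vector $(v_a(\chi))$ is an $\mathrm{SU}(4)$-equivariant real-linear function of the wedge product of the two rows of $\chi$. These wedge products span $\Lambda^2\mathbb C^3$, which is an irreducible real $\mathrm{SU}(3)$-module of dimension six. The function does not vanish on it, since $\langle\varepsilon,\Gamma^4\varepsilon\rangle=2\sqrt2$. So the vectors $(v_a(\chi))$ span $\mathbb R^6$, and $\{X_a,X_B\}=0$ for all $a$ and $B$.

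Equation (3.2) for $\varepsilon$ now gives $(D_t-\frac i2)Y=0$. Its component in $i\mathbb H$ is $Y=0$. Then $V$ splits into blocks, so it contains the right block of $c$. That matrix has rank one, which is a contradiction.

This proves the first assertion of Theorem 1. ∎

### 3.3 $16/16$, $8/16$ and type III $4/16$ configurations: known objects

The equations for these spaces are in [8]. We record solutions [2,6] that will serve as building blocks. In all examples, fields that are not mentioned are zero.

* The zero configuration, like any fuzzy sphere, preserves all spinors.
* A D0-brane with $Y_0=e^{it}$ has $\Phi\varepsilon=\mathcal A\varepsilon$, where only $\mathcal A_{12}$ is nonzero. So $V=V_{\rm I}$.
* A D0-brane with $Z$ a nonzero constant solves (3.1) and (3.2) for every $\eta$. Since $X_a\neq0$, the classification gives $V=V_{\rm II}$. We call it the *circling D0-brane*.
* The static $\mathrm{so}(2,1)$ hyperboloid has $\{X_3,Y_1\}=\frac i2Y_1$ and $F_{67}=X_3$. It solves (3.7) and (3.8) for every $\xi$. Its Killing space is invariant under rotations of the directions $4,5,8,9$, so it contains $\mathcal D$ and $\Gamma^{48}\mathcal D$. Since $X_a\ne0$, it is equivalent to $V_{\rm III}$.

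The classification also gives a useful test for exactness.

**Test.** Suppose that a solution has a circling D0-brane as a quotient, and that $\mathcal A,\mathcal B,Y$ do not all vanish. Then $V$ is a proper subspace of $V_{\rm II}$, so $\dim V\le4$.

For example, the direct sum of the hyperboloid and a circling D0-brane has $V=\mathcal D$.

### 3.4 $1/16$ and $2/16$ configurations: $\mathrm{su}(2,1)$ branes

The BPS equations are (3.7) and (3.8), with $\xi$ restricted to a real line or a real plane $\Pi\subset\mathbb C^2$.

If $\Pi$ is a complex line in the variable $\xi$, then $W_j=0$. Such a plane is equivalent to $\mathcal L_\theta\cap\mathcal D$. It is realised by adding the solution for $\mathcal D$ to the solution for $\mathcal L_\theta$ given in Section 3.6.

Otherwise $\Pi$ spans $\mathbb C^2$, and there is a unique complex matrix $\Lambda$ with $\Lambda\xi=J\xi$ on $\Pi$. Let the columns of $\Xi$ be a basis of $\Pi$. Then $\Xi^\dagger\Lambda\,\Xi=\overline{\det\Xi}\;e_2$. So $\Lambda$ is a phase times a Hermitian matrix of determinant $-1$:
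$$
\Lambda=e^{i\varphi}(h_0-h_3\sigma_3-h_4\sigma_1+h_5\sigma_2),\qquad h_3^2+h_4^2+h_5^2-h_0^2=1 .
$$
The $2/16$ BPS equations are then
$$
\begin{gathered}
(D_t,\hat D_3,D_4,D_5)\,Y_j=e^{i\varphi}(h_0,h_3,h_4,h_5)\,W_j,\\
D_tX_3=D_tZ=D_3Z=F_{45}=d=0 .
\end{gathered}\tag{3.10}
$$

To solve them we take the $Y_j$ along three roots whose sum is zero, as in the squashed $\mathrm{SU}(3)$ branes of [17], but in a noncompact real form. Let $\mathfrak g=\mathrm{su}(2,1)$. The bracket is the matrix commutator, and $\bar M=-\kappa M^\dagger\kappa$ with $\kappa=\mathrm{diag}(1,1,-1)$.

Choose a real root $s$ of
$$
3s^2-2h_3s-1=0 .
$$
It exists and is nonzero for every $h_3$. With $E_{\alpha\beta}$ the matrix units and $K=is\,\mathrm{diag}(-1,1,0)$, set
$$
\begin{gathered}
Y_0=-ise^{i\varphi}E_{12},\qquad Y_1=\sqrt2\,sE_{23},\qquad Y_2=\sqrt2\,sE_{31},\\
X_3=\tfrac32sK,\qquad (A_0,X_4,X_5)=(h_0,h_4,h_5)\,K .
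\end{gathered}\tag{3.11}
$$
One finds
$$
\{K,Y_j\}=e^{i\varphi}W_j=-2is\,\omega_jY_j,\qquad F_{12}=\tfrac12sK,\qquad F_{67}+F_{89}=sK .
$$
Hence $d=0$. The equation for $\hat D_3$ reduces to the quadratic equation for $s$, and the remaining equations (3.10) are immediate. The left side of (3.3) is proportional to $F_{12}-\frac12(F_{67}+F_{89})=0$, so the Gauss constraint holds.

Since $W_j\ne0$, the diagonal Killing spinors contain no complex line in the variable $\xi$. They therefore form exactly $\Pi$. Adding the solution for $\mathcal D$ gives $V=\Pi$.

Every real line in $\mathcal D$ is the intersection of two such real planes. Direct sums therefore realise every $1/16$ space.

### 3.5 $3/16$ configurations

The BPS equations are (3.4). They are a mass deformation of the $3/16$ equations of [13], and they contain the massive Nahm equation [18] in the form $G_k=D_5X_k$.

Fix $p\in\mathbb H$. Let $\mathfrak g=(\mathrm{su}(2)\oplus\mathbb R^2)\ltimes\mathbb R^4$ have the basis $X_1,\dots,X_9$, with nonzero brackets
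$$
\{X_k,X_l\}=\epsilon_{kln}X_n,\qquad D_kY=\tfrac12e_kY,\qquad D_5Y=Y,\qquad D_4Y=Yp . \tag{3.12}
$$
The Jacobi identity holds because $[D_1,D_2]Y=\frac14[e_2,e_1]Y=D_3Y$, and cyclically, and because left and right multiplications commute.

Take these fields to be constant in the rotating frame, with $A_0=X_4$. Then (3.3) and (3.4) hold, with $\mathcal A=\mathcal B=0$ and $Q=\frac12Y$. The quotient that keeps only $X_5$ is a circling D0-brane, so $V\subset V_{\rm II}$.

The $X_m$ are linearly independent. So (3.5) says that $y$ is real and $\mathrm{Re}\,x=yp$. If $p$ is not real, this forces $y=\mathrm{Re}\,x=0$, and
$$
V=\mathrm{Im}\,\mathbb H,\qquad\nu=3/16 .
$$

This solution has a simple operator form on $L^2(\mathbb R^4)$. The $X_m$ are the coordinates, the $X_k$ generate rotations, $X_5$ generates dilatations, and $X_4$ generates right multiplication by $p$.

### 3.6 $4/16$ configurations, types I$_\theta$ and II$_\theta$: rotating hyperbolic branes

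For $\theta<\pi/4$, case (a) and equation (3.1) give the type I$_\theta$ equations
$$
Y=0,\qquad \mathcal A\,g_\theta+\mathcal B\,g_\theta^\star=0 . \tag{3.13}
$$

For type II$_\theta$, put $\eta=xg_\theta$ in (3.1) and (3.2) and separate the coefficients of $x$ and $\sigma_kx$. For $\theta<\pi/4$ the matrices $g_\theta$ and $g_\theta^\star$ are linearly independent, and we obtain
$$
\begin{gathered}
P_k=G_k=D_kX_a=0,\qquad g_\theta(\mathcal C-iF_{45})+g_\theta^\star D_tZ=0,\\
g_\theta D_{\bar Z}Y=g_\theta^\star\big(D_t-\tfrac i2\big)Y .
\end{gathered}\tag{3.14}
$$

At $\theta=\pi/4$ both systems remain sufficient. The full system for $\mathbb H$ is (3.4) together with $D_5Y=\frac12Y$.

Both types are solved in a three-dimensional solvable algebra. It is spanned by a real element $K$ and the real and imaginary parts of $w$, with
$$
\{K,w\}=\lambda w,\qquad\{w,\bar w\}=0 .
$$
For $\lambda\ne0$ its group acts simply transitively on hyperbolic three-space. The solutions are
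$$
\begin{aligned}
\text{I}_\theta:&\qquad Z=iK,\qquad Y_0=e^{it\cos2\theta}\,w,&&\lambda=-\sin2\theta,\\
\text{II}_\theta:&\qquad Z=iK,\qquad Y_1=e^{-\frac i2t\cos2\theta}\,w,&&\lambda=\tfrac12\sin2\theta .
\end{aligned}\tag{3.15}
$$
In each case the only nontrivial equations are the identities
$$
\sin\theta\sin2\theta=\cos\theta\,(1-\cos2\theta),\qquad \cos\theta\sin2\theta=\sin\theta\,(1+\cos2\theta).
$$
Both sides of (3.3) vanish. The quotient by $w$ is a circling D0-brane, so the test gives $V=\mathcal L_\theta$ and $V=\mathcal R_\theta$ respectively. At $\theta=0$ these solutions reduce to rotating D0-branes of the kind given in [8].

### 3.7 $4/16$ configurations, type IV$_\varphi$

The BPS equations are (3.4) and (3.6). They are solved by (3.12) with the real value $p=\cot\varphi$. The conditions that $y$ is real and $\mathrm{Re}\,x=yp$ then give exactly $V=\mathcal F_\varphi$. Thus the $3/16$ solution gains one supersymmetry when $p$ becomes real.

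### 3.8 $4/16$ configurations, type V: a static $\mathrm{so}(3,1)$ brane

The space $\Delta$ is complex. So the parts of $\Phi\varepsilon$ that are linear and antilinear in $\varepsilon$ vanish separately.

Put $\mathcal Y_a=P_a-\frac i2X_a+\sigma_kF_{ka}$ and $(X_1',X_2',X_3')=(X_9,X_8,X_7)$. The antilinear part is
$$
\big(\,\bar u_1(\mathcal Y_4+i\mathcal Y_5)+\bar u_2\mathcal Y_mq_m^\dagger\ \big|\ \bar u_2(-\mathcal Y_4+i\mathcal Y_5)+\bar u_1\mathcal Y_mq_m\,\big).
$$
It vanishes if and only if $\mathcal Y_4=\mathcal Y_5=\mathcal Y_6=0$ and $\mathcal Y_9\sigma_1+\mathcal Y_8\sigma_2+\mathcal Y_7\sigma_3=0$. In particular $X_4=X_5=X_6=0$. The linear part is then
$$
\big(P_k+iG_k-\tfrac i2\epsilon_{kln}\{X'_l,X'_n\}\big)\sigma_k\varepsilon .
$$
Altogether, the BPS equations are
$$
\begin{gathered}
P_A=0,\qquad X_4=X_5=X_6=0,\qquad \{X_k,X'_k\}=0,\\
\{X_k,X_l\}-\{X'_k,X'_l\}=\epsilon_{kln}X_n,\qquad \epsilon_{kln}\{X_l,X'_n\}=\tfrac12X'_k .
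\end{gathered}\tag{3.16}
$$
The Gauss constraint is automatic.

Let $J_k$ and $K_k$ generate $\mathrm{so}(3,1)$:
$$
\{J_k,J_l\}=-\{K_k,K_l\}=\epsilon_{kln}J_n,\qquad\{J_k,K_l\}=\epsilon_{kln}K_n .
$$
Then (3.16) is solved by
$$
X_k=\tfrac14J_k,\qquad X'_k=\tfrac{\sqrt3}4K_k . \tag{3.17}
$$
Every space of dimension at least eight in Theorem 1 contains a row plane, and so confines $(X_a)$ to a plane. In (3.17) the $X_a$ extend in three directions. Hence $V=\Delta$.

This completes the proof of Theorem 1. ∎

### 3.9 Finite matrices and closed membranes

**Theorem 2.** *Suppose that $\mathfrak g$ has an invariant positive definite inner product and that the Gauss constraint holds. Then a nonzero Killing space is equivalent to one of*
$$
\mathbb Cg_0,\qquad\mathcal L_0,\qquad\mathcal R_0,\qquad V_{\rm I},\qquad V_{\rm II},\qquad\text{all spinors}.
$$
*All six occur in $\mathrm u(N)$ for $N\ge3$.*

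The hypothesis covers $\mathrm u(N)$. It also covers the Poisson algebra of a closed surface of any genus, which describes the light-cone supermembrane.

*Proof.* We expand $\|\Phi\varepsilon_t\|^2$ at a fixed time. This is the classical form of the superalgebra used in [4,5,8]. The terms are as follows.

* The $PP$ and $XX$ terms are multiples of $|\varepsilon|^2$.
* So is the $FF$ term, because $(F_{[AB},F_{CD]})=0$ by invariance and the Jacobi identity.
* The $PF$ term is $2v_B(P_A,F_{AB})$. It vanishes by invariance and the Gauss constraint.
* The $PX$ term is $2R_{BA}(P_B,X_A)$.
* Since $(F_{AB},X_C)$ is totally antisymmetric, the $FX$ term is
$$
-2\sum_{A<B<C}(\mu_A+\mu_B+\mu_C)\,(F_{AB},X_C)\,\langle\varepsilon_t,\Gamma^{ABC}I\varepsilon_t\rangle .
$$
For indices of type $kab$ the masses sum to zero. For types $kla$ and $abc$ the matrix $\Gamma^{ABC}I$ is antisymmetric. The remaining term, $123$, is a multiple of $|\varepsilon|^2$.

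Now $R_{kl}$ is linear in $\varepsilon\varepsilon^\dagger$ and $R_{ab}$ is linear in $\varepsilon^\dagger\varepsilon$. Therefore
$$
\|\Phi\varepsilon_t\|^2=\mathrm{tr}\,\varepsilon^\dagger(H_1\varepsilon+\varepsilon H_2)
$$
for Hermitian matrices $H_1$ and $H_2$ of sizes two and four.

This form is nonnegative. Its null space is either zero or the tensor product of the lowest eigenspaces of $H_1$ and $H_2$. Intersecting over $t$ shows that $V$ is a tensor product of complex subspaces of $\mathbb C^2$ and $\mathbb C^4$. Theorem 1 excludes a three-dimensional second factor, since that would give $\dim V=6$ or $12$. The six spaces listed remain.

Each of them is an intersection of at most three spaces equivalent to $V_{\rm I}$ or $V_{\rm II}$. So each is realised by at most three D0-branes. ∎

## 4. Conclusion

We have found all Killing spaces of the BMN matrix model and shown that each is realised. The nonzero fractions of unbroken supersymmetry are:

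| setting | $16\,\nu$ | Killing spaces |
|---|---|---|
| arbitrary $\mathfrak g$, including infinite $N$ | $1,2,3,4,8,16$ | Theorem 1 |
| finite $N$, closed membranes | $2,4,8,16$ | the six of Theorem 2 |

This answers the question left open in [8]. The $1/16$ and $3/16$ equations have solutions with exactly that much supersymmetry, and no other odd fraction occurs. There is no conflict with the pairing of supersymmetries found in [8], which concerns quantum states with definite Cartan charges. The $6/16$ and $12/16$ states allowed by the superalgebra [5] have no classical configuration with the same fraction, for any choice of Killing spinors and any $N$.

As in [8], we have counted only dynamical supersymmetries. Including the kinematical ones does not change the list. Suppose that $\Phi\varepsilon_t$ is proportional to the identity matrix on a solution. By (A.1) it then has the time dependence $e^{-3It/4}$, so a unique kinematical transformation cancels it. The total number of unbroken supersymmetries is therefore the dimension of the Killing space in $\mathfrak g/\mathbb R1$, to which Theorem 1 applies.

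Our classification concerns the equations. It does not describe their general solutions, which remain unknown even for the $8/16$ system of type I at finite $N$. By Theorem 2, all the new types require infinite matrices. It would be interesting to identify the solutions (3.11), (3.12), (3.15) and (3.17) with curved branes in the eleven-dimensional pp-wave.

## Appendix. The equations of motion

The bosonic equations of motion are $\mathcal E_A=0$, where
$$
\mathcal E_k=D_tP_k-D_AD_AX_k-\tfrac32\epsilon_{kln}F_{ln}+X_k,\qquad
\mathcal E_a=D_tP_a-D_AD_AX_a+\tfrac14X_a .
$$
That they follow from the BPS equations and the Gauss constraint was shown in [8] using the action. We give a version that needs no trace. For every configuration and every $\varepsilon$,
$$
\big(D_t-\Gamma^AD_A+\tfrac34I\big)(\Phi\,\varepsilon_t)=\big(\mathcal E_A\Gamma^A-D_AP_A\big)\varepsilon_t . \tag{A.1}
$$

To verify this, write the left side as
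$$
\big(D_t\Phi-\Gamma^AD_A\Phi+\tfrac14\Phi I+\tfrac34I\Phi\big)\varepsilon_t .
$$
The last two terms multiply the part of $\Phi$ that commutes with $I$ by $I$ on the right. They multiply the anticommuting part by $-\frac12I$ on the right. The contributions then combine as follows.

* The terms $D_AP_B\Gamma^{AB}$ cancel, and $D_{[A}F_{BC]}$ vanishes by the Jacobi identity.
* The massless terms that remain are $(D_tP_B-D_AD_AX_B)\Gamma^B-D_AP_A$.
* The mass-dependent terms linear in $P_A$, $F_{ka}$ and $F_{ab}$ cancel.
* The terms in $F_{kl}$ sum to $\frac32F_{kl}\Gamma^{kl}I=-\frac32\epsilon_{kln}F_{ln}\Gamma^k$.
* The terms linear in $X_A$ give $X_k\Gamma^k+\frac14X_a\Gamma^a$.

This proves (A.1). If $0\ne\varepsilon\in V$ and $D_AP_A=0$, then $\mathcal E_A\Gamma^A\varepsilon_t=0$. The nine spinors $\Gamma^A\varepsilon_t$ are nonzero and mutually orthogonal, so $\mathcal E_A=0$.
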